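# The Hopf algebra of Steinberg homology, one vector at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ash, Miller and Patzt that the Steinberg homology of the general linear groups of a PID, twisted by any character of the determinant, is a graded-commutative Hopf algebra. The product and each component of the coproduct come from maps of sets. Compatibility with the differential is therefore automatic, and the remaining axioms are checked on a single vector. No sign of a shuffle has to be computed.

## 1. Introduction

Let $R$ be a PID with fraction field $F$, let $K$ be a field, and let $\chi\colon R^\times\to K^\times$ be a character. The Steinberg module $\mathrm{St}_n$ is the reduced homology $\widetilde H_{n-2}(-;K)$ of the poset of proper nonzero subspaces of $F^n$, with $\mathrm{St}_0=K$. Put

$$H^\chi=\bigoplus_{n,k\ge0}H_k\bigl(\mathrm{GL}_nR;\ \mathrm{St}_n\otimes(\chi\circ\det)\bigr).$$

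The summand indexed by $(n,k)$ has *rank* $n$ and *degree* $n+k$. Block sum of matrices and concatenation of apartments give the usual product on $H^\chi$. We use the Koszul sign rule throughout, with $\mathrm{St}_n$ placed in degree $n$.

**Theorem 1** (Ash–Miller–Patzt [AMP]). *Suppose $\operatorname{char}K=0$. With its usual product, $H^\chi$ is a connected graded-commutative Hopf algebra, graded by both rank and degree. It is the homology of a differential graded-commutative Hopf algebra.*

The main theorem of [AMP] is the case $R=\mathbb Z$, where the two characters give the algebras $H$ and $H^{\det}$. Theorem 1 is the general form proved there.

### Previous work

Ash, Miller and Patzt define the operations by explicit formulas on the "sharbly" version of the Lee–Szczarba resolution [LS], building on a product introduced by Ash. They verify the axioms on tuples of vectors of arbitrary length.

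Brown, Chan, Galatius and Payne [BCGP] independently obtained the untwisted Hopf algebra from a filtered Waldhausen construction. Their method gives more, namely a Hopf structure on every page of Quillen's spectral sequence. Pal and Payne [PP] proved that the two structures on $H$ agree.

Kupers, Rudenko and Sierra [KRS, Proposition 2.8] show that the Steinberg modules of a field form a bialgebra in a duoidal category. Miller, Pal and Patzt [MPP] use that framework over Dedekind domains, with arbitrary field coefficients. Patzt and Willwacher [PW] write the sharbly coproduct as a signed sum over subsets and quote the theorem from [AMP]. The proof in [AMP] is the most elementary earlier proof that I know.

### What is new

The contribution is the proof. The complex and the operations obtained in Section 3 agree with those of [AMP].

In [AMP], the coproduct of a tuple is a signed sum over the subspaces generated by its subtuples. Both the index set and the signs change with the tuple, and the work lies in tracking them. We instead **fix the subspace first, and postpone the relation that kills non-spanning tuples**. Each component of the coproduct then becomes a homomorphism of exterior algebras, induced by a map between their generating sets. This removes the computations:

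| Step | In [AMP] | Here |
|---|---|---|
| Product and coproduct are chain maps | Expand on tuples; track signs and subspaces under deletion | They come from maps of sets |
| Coassociativity | Compare composites of shuffles | A vector lies in $U$, in $V\setminus U$, or outside $V$ |
| Coproduct is multiplicative | Compare shuffles of concatenated tuples | A vector of $M$ lies in $U\oplus V$ exactly when it lies in $U$ |
| Passage to coinvariants | Parabolic subgroups and Levi quotients | Naturality |

Sending each generator to either a restriction or a contraction is a familiar device for Orlik–Solomon algebras (see, for example, [Co]). Summing such maps follows the pattern of Schmitt's Hopf algebra of matroids [Sch]. I borrow both ideas.

Section 2 recalls the standard resolution, with proof, and Section 3 proves Theorem 1. Section 4 recovers the applications in [AMP]. Section 5 extends the argument to all characteristics and to Dedekind domains.

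## 2. The standard resolution

Until Section 5, $K$ has characteristic zero.

For a set $X$, let $\Lambda X$ be the exterior $K$-algebra generated by the elements of $X$, called *letters*, each of degree $1$. Give it the differential $\partial$ that is the graded derivation with $\partial v=1$ for every letter $v$. We use two facts.

* A map of sets $X\to Y$ induces a homomorphism of dg algebras $\Lambda X\to\Lambda Y$, because every letter has the same differential.
* We have $\Lambda(X\sqcup Y)=\Lambda X\otimes\Lambda Y$ as dg algebras, and interchanging $X$ and $Y$ induces the Koszul symmetry.

So a commutative diagram of sets gives a commutative diagram of chain complexes, with $\sqcup$ replaced by $\otimes$.

A *lattice* is a finitely generated free $R$-module $M$. We write $U\le M$ if $U$ is a direct summand. The summands of $M$ correspond bijectively to the subspaces of $F\otimes_RM$. We say that a set of vectors *spans* $M$ if it spans $F\otimes_RM$ over $F$. Define

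$$P(M)=(M\setminus\{0\})/\{\pm1\},\qquad C(M)=\frac{\Lambda P(M)}{K\{\text{monomials whose letters do not span }M\}}.$$

The denominator is a subcomplex, since $\partial$ only deletes letters. Note that $P(0)=\varnothing$ and $C(0)=K$.

**Lemma 2** (essentially Lee–Szczarba [LS]). *Let $M=R^n$, and let $D$ be a one-dimensional representation of $\mathrm{GL}(M)$. Then $C_{n+\bullet}(M)\otimes D$ is a projective $K[\mathrm{GL}(M)]$-resolution of $\mathrm{St}_n\otimes D$. A spanning monomial $v_1\cdots v_n$ represents the apartment class of $(v_1,\dots,v_n)$.*

The proof uses two classical results.

* *Solomon–Tits* [Br, IV.5]: for $n\ge1$, the poset of proper nonzero subspaces of $F^n$ has reduced homology only in degree $n-2$.
* *Quillen's fibre lemma* [Q, Proposition 1.6]: a map of posets $f$ is a homotopy equivalence if $\{s:f(s)\le t\}$ is contractible for every $t$.

*Proof.* The case $n=0$ is trivial, so let $n\ge1$. The complex $\Lambda P(M)$ is acyclic, because $\partial(vx)+v\,\partial x=x$ for any letter $v$. Let $Z$ be the simplicial complex of finite non-spanning subsets of $P(M)$. The non-spanning monomials form the augmented chain complex of $Z$, shifted up by one. Hence $H_i(C(M))\cong\widetilde H_{i-2}(Z;K)$.

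Send each nonempty simplex of $Z$ to its span in $F^n$. For a proper nonzero subspace $W$, the simplices with span contained in $W$ form a nonempty directed poset, which is contractible. By the two results above, the homology of $C(M)$ is $\mathrm{St}_n$, equivariantly, and is concentrated in degree $n$. Also $C_i(M)=0$ for $i<n$.

A spanning monomial $v_1\cdots v_n$ goes to the boundary of the simplex $\{v_1,\dots,v_n\}$. The barycentric subdivision of this boundary maps isomorphically onto the apartment. Orientation conventions contribute a sign depending only on $n$, which we absorb into the identification with $\mathrm{St}_n$.

Finally, $C_i(M)\otimes D$ is a direct sum of lines permuted by $\mathrm{GL}(M)$, one for each spanning set of $i$ letters. The stabilizer of such a set is finite, since it acts faithfully on the finitely many vectors representing its letters. Thus $C_i(M)\otimes D$ is a sum of modules induced from finite subgroups, and is projective by Maschke's theorem. ∎

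## 3. Proof of Theorem 1

We take $\chi$ trivial until Step 4.

### Step 1. The axioms hold for sets

For lattices $M,N$ and a summand $U\le M$, define

$$\mu\colon P(M)\sqcup P(N)\to P(M\oplus N),\qquad \delta_U\colon P(M)\to P(U)\sqcup P(M/U).$$

The map $\mu$ is the inclusion, and

$$\delta_U(v)=\begin{cases}v\in P(U)&\text{if }v\in U,\\ v+U\in P(M/U)&\text{if }v\notin U.\end{cases}$$

Both maps are natural for isomorphisms. Under the canonical isomorphisms of direct sums, $\mu$ is associative, commutative and unital. The maps $\delta_0$ and $\delta_M$ are identities.

For $U\le V\le M$ we have

$$(\delta_U\sqcup 1)\,\delta_V=(1\sqcup\delta_{V/U})\,\delta_U. \tag{1}$$

Indeed, both sides send $v$ to its class in $P(U)$, $P(V/U)$ or $P(M/V)$, according as $v$ lies in $U$, $V\setminus U$ or $M\setminus V$.

For $U\le M$ and $V\le N$ we have

$$\delta_{U\oplus V}\,\mu=(\mu\sqcup\mu)\,\tau\,(\delta_U\sqcup\delta_V), \tag{2}$$

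where $\tau$ interchanges the middle terms $P(M/U)$ and $P(V)$. Indeed, a vector of $M$ lies in $U\oplus V$ exactly when it lies in $U$, and likewise for $N$ and $V$.

Now apply $\Lambda$. We obtain chain maps, still called $\mu$ and $\delta_U$, satisfying all these identities with $\otimes$ in place of $\sqcup$.

### Step 2. Discard the non-spanning monomials

For monomials $x$ and $y$, the monomial $\mu(x\otimes y)$ spans only if both $x$ and $y$ do. So $\mu$ descends to a chain map $C(M)\otimes C(N)\to C(M\oplus N)$.

For a monomial $x$, we have $\delta_Ux=\pm x'\otimes x''$. Here $x'$ is the product of the letters of $x$ in $U$, and $x''$ is the product of the images of the other letters. If $x'$ spans $U$ and $x''$ spans $M/U$, then $x$ spans $M$. So $\delta_U$ descends to a chain map $C(M)\to C(U)\otimes C(M/U)$. For this map,

$$\delta_Ux=0\quad\text{unless $U$ is spanned by some of the letters of $x$.} \tag{3}$$

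### Step 3. Sum over the summands

Let $B=\bigoplus_n C(R^n)_{\mathrm{GL}_nR}$. For any lattice $M$, an element $x\in C(M)$ has a class $[x]\in B$ that is independent of the choice of an isomorphism $M\cong R^n$. We use the same brackets factor by factor on tensors. Define

$$[x][y]=[\mu(x\otimes y)],\qquad \Delta[x]=\sum_{U\le M}[\delta_Ux].$$

The sum is finite by (3). Both operations are well defined by naturality, and both preserve rank and degree. They are chain maps because $\mu$ and each $\delta_U$ are.

The product is associative, graded-commutative and unital because $\mu$ is. Let $\varepsilon$ be the projection onto the rank-zero part $K$. It is multiplicative, and it is a counit because $\delta_0$ and $\delta_M$ are identities. Clearly $\Delta1=1\otimes1$.

Summing (1) over all $U\le V\le M$ gives
$$(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta.$$

For monomials $x\in C(M)$ and $y\in C(N)$, every letter of $\mu(x\otimes y)$ lies in $M$ or in $N$. By (3), only summands of the form $U\oplus V$ contribute to its coproduct. Summing (2) over all $U\le M$ and $V\le N$ therefore gives
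$$\Delta([x][y])=\Delta[x]\,\Delta[y].$$

Thus $B$ is a differential graded-commutative bialgebra. Its rank-zero part is $K$, so it has an antipode, given by the convolution series $\sum_{r\ge0}(\varepsilon-\mathrm{id})^{*r}$. This series is finite in each rank.

By the Künneth theorem, $H_*(B)$ is a graded-commutative Hopf algebra. By Lemma 2, it is $H^\chi$ for trivial $\chi$. Its product is the usual one, because $\mu$ is a map of projective resolutions that is equivariant for block sum and lifts concatenation of apartments.

### Step 4. Insert the character

Let $\det M$ be the top exterior power of $M$ over $R$. Let $D(M)$ be the $K$-vector space with a generator $(\omega)$ for each generator $\omega$ of $\det M$, and with relations $(u\omega)=\chi(u)(\omega)$ for $u\in R^\times$. This is a line, placed in degree zero, on which $\mathrm{GL}(M)$ acts by $\chi\circ\det$.

The wedge product gives natural isomorphisms

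$$D(M)\otimes D(N)\cong D(M\oplus N),\qquad D(M)\cong D(U)\otimes D(M/U).$$

Tensor $\mu$ and $\delta_U$ with these isomorphisms, and repeat Step 3 with $C(M)\otimes D(M)$ in place of $C(M)$. By Lemma 2, the resulting complex $B^\chi$ has homology $H^\chi$.

The wedge product is associative and unital. So every identity persists except the two that interchange factors, namely commutativity and (2). Interchanging determinants of ranks $b$ and $c$ contributes $\chi(-1)^{bc}$. For homogeneous $\xi,\eta\in B^\chi$ of ranks $m,n$, we therefore get

$$\xi\eta=\chi(-1)^{mn}(-1)^{|\xi||\eta|}\,\eta\xi, \tag{4}$$

$$\Delta(\xi\eta)=\sum_{a+b=m,\ c+d=n}\chi(-1)^{bc}\,\Delta_{a,b}(\xi)\,\Delta_{c,d}(\eta), \tag{5}$$

where $\Delta_{a,b}$ is the component of $\Delta$ in ranks $(a,b)$.

If $\chi(-1)=1$, we are done. Otherwise, for $M$ of odd rank, $-\mathrm{id}_M$ fixes every letter and acts by $-1$ on $D(M)$. Hence $B^\chi$ vanishes in odd ranks, and the extra factors in (4) and (5) equal $1$ on every nonzero term. This proves Theorem 1. ∎

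**Remark.** Multiplying out $\delta_U(v_1)\cdots\delta_U(v_m)$ recovers the shuffle signs of [AMP]. For example, if $v\in U$ and $u,w\notin U$, then
$$\delta_U(uvw)=(1\otimes\bar u)(v\otimes1)(1\otimes\bar w)=-v\otimes\bar u\bar w.$$
So our coproduct is theirs.

## 4. The applications

Leray's theorem [MM, Theorem 7.5] says that a connected graded-commutative Hopf algebra over a field of characteristic zero is free as a graded-commutative algebra. This gives the following.

**Corollary 3** ([AMP]). *If $\operatorname{char}K=0$, then $H^\chi$ is a free graded-commutative algebra.*

Now take $R=\mathbb Z$ and $K=\mathbb Q$. For $n\ge3$, consider the wheel graph with hub $0$ and rim vertices $1,\dots,n$. Put $e_0=0$, and attach to each edge $ij$ the letter $\pm(e_i-e_j)$ of $\mathbb Z^n$. Let $w_n\in B$ be the class of the product of these $2n$ letters, in some fixed order.

**Lemma 4.** *The element $w_n$ is a primitive cycle.*

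*Proof.* Deleting any edge leaves a rim vertex $i$ with exactly two neighbours $j,k$. Consider the involution that sends $e_i$ to $e_j+e_k-e_i$ and fixes the other basis vectors. It swaps the letters of $ij$ and $ik$, and fixes the other remaining letters. So every term of $\partial w_n$ equals its own negative in $B$, and $\partial w_n=0$.

Let $U\ne0,\mathbb Z^n$ be a summand spanned by letters of the wheel. It contains some but not all of the letters. The triangles at the hub cover all edges, and consecutive triangles share a spoke. Hence some triangle has one letter in $U$ and another outside $U$.

The three vectors of this triangle, suitably signed, sum to zero. So exactly two lie outside $U$, and these give the same letter of $\mathbb Z^n/U$. Thus the $U$-term of $\Delta w_n$ vanishes. By (3), $\Delta w_n=1\otimes w_n+w_n\otimes1$. ∎

The next corollary uses the same two outside inputs as [AMP]. Neither is needed for Theorem 1.

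* Brown–Schnetz [BrS, Theorem 4(i)]: for odd $n\ge3$, the wheel class $w_n\in H_n(\mathrm{GL}_n\mathbb Z;\mathrm{St}_n)$ is nonzero.
* Borel–Serre duality [BoS]: both $H$ and $H^{\det}$ vanish for $k>\binom n2$. For $n\ge1$, the class $1\in H^0(\mathrm{GL}_n\mathbb Z;\mathbb Q)$ corresponds to a nonzero class $t_n$ with $k=\binom n2$. It lies in $H$ for odd $n$ and in $H^{\det}$ for even $n$.

**Corollary 5** ([AMP]). *There are embeddings of algebras*

$$\textstyle\bigwedge[t_1,t_5,t_9,\dots]\otimes\mathrm{Sym}[t_7,t_{11},\dots]\otimes\mathrm{Sym}[w_3,w_5,\dots]\hookrightarrow H,$$

$$\textstyle\bigwedge[t_2,t_6,t_{10},\dots]\otimes\mathrm{Sym}[t_4,t_8,\dots]\hookrightarrow H^{\det}.$$

*Proof.* As observed in [AMP], $t_n$ is primitive because $\binom a2+\binom b2<\binom{a+b}2$ for $a,b>0$. In each line, the listed classes are therefore nonzero primitives. They have distinct bidegrees, so they form a basis of a space $E$ of primitives.

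The iterated reduced coproduct with $r$ tensor factors kills products of fewer than $r$ primitives. It sends a product of $r$ primitives to their graded symmetrization. In characteristic zero, symmetrization is injective on the $r$th graded symmetric power of $E$. Applying this to the longest terms of a relation shows that $E$ generates a free graded-commutative subalgebra.

Finally, $w_n$ has degree $2n$, and $t_n$ has degree $n(n+1)/2$. This gives the stated exterior and symmetric factors. ∎

## 5. Arbitrary characteristic and Dedekind domains

The same argument also covers the generality considered in [MPP].

**Theorem 6.** *Let $K$ be any field. The following are connected graded-commutative Hopf algebras:*

1. *$H^\chi$, for every PID $R$ and every character $\chi$;*
2. *$\bigoplus_{[M],k}H_k(\mathrm{GL}(M);\mathrm{St}(F\otimes_RM))$, for every Dedekind domain $R$, where $[M]$ runs over the isomorphism classes of finitely generated projective modules.*

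*Proof.* For the first statement, take $P(M)=M\setminus\{0\}$. Replace the exterior algebra by the free associative algebra on the same letters, still with $\partial v=1$. Define $C(M)$ by discarding the non-spanning words.

The homology computation of Lemma 2 is unchanged, with ordered simplicial chains in place of oriented ones. The group $\mathrm{GL}(M)$ now permutes the spanning words freely. So the resolution is free, in any characteristic.

Define $\delta_U$ as the algebra homomorphism sending $v$ to $v\otimes1$ if $v\in U$, and to $1\otimes\bar v$ otherwise. It commutes with $\partial$ and satisfies (1), since both assertions can be checked on letters. Put $\mu(x\otimes y)=i(x)j(y)$, where $i$ and $j$ are induced by the two inclusions into a direct sum. This is an associative and unital chain map. Checking on letters gives

$$\delta_{U\oplus V}\,i=(i\otimes i)\,\delta_U,\qquad \delta_{U\oplus V}\,j=(j\otimes j)\,\delta_V.$$

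Since $\delta_{U\oplus V}$ is multiplicative, (2) follows.

Steps 2–4 now apply, including (5), with two exceptions: formula (4) and the vanishing in odd ranks. Both hold on homology. To see this, recall that two maps from a free resolution to a resolution are chain homotopic if they induce the same map on the resolved modules.

* The chain maps sending $x\otimes y$ to $i(x)j(y)$ and to $(-1)^{|x||y|}j(y)i(x)$ agree on Steinberg modules, because apartment classes are alternating. So they are $\mathrm{GL}(M)\times\mathrm{GL}(N)$-equivariantly homotopic. This gives (4) on homology.
* The central element $-\mathrm{id}_M$ acts trivially on the Steinberg module, so its action on $C(M)$ is equivariantly homotopic to the identity. Suppose $\chi(-1)\ne1$ and $M$ has odd rank. Then $\operatorname{char}K\ne2$, and this action on the first factor induces multiplication by $-1$ on $(C(M)\otimes D(M))_{\mathrm{GL}(M)}$. So the homology of that complex vanishes.

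The extra factors in (4) and (5) therefore disappear on homology. The series of Step 3 supplies the antipode on $H^\chi$.

For the second statement, let "lattice" mean finitely generated projective module, and put $B=\bigoplus_{[M]}C(M)_{\mathrm{GL}(M)}$. Finitely generated torsion-free modules over a Dedekind domain are projective, so summands still correspond to subspaces. The untwisted argument then applies word for word. ∎
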